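\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\mob}{\mathrm{M\ddot{o}b}}
\newcommand{\tmob}{\widetilde{\mob}}
\newcommand{\diff}{\mathrm{Diff}^+(S^1)}
\newcommand{\Aff}{\mathbf P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\BB}{\mathrm B}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
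\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Positivity of Energy in Charged Sectors beyond Diffeomorphism Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weiner proved that every representation of a diffeomorphism covariant net on the circle has positive energy. We characterize positivity for the larger class of M\"obius covariant nets whose energy is exhausted by an increasing family of diffeomorphism covariant subnets. This class contains all infinite tensor products of diffeomorphism covariant nets. A representation of such a net has positive energy if and only if the M\"obius transformations that it leaves unbroken form a nonelementary group. In particular, every M\"obius covariant sector has positive energy, whatever its statistical dimension.

The criterion is sharp. We construct a strongly additive net with an irreducible, translation-dilation covariant sector whose energy spectrum is the whole real line. This gives a negative answer to a question of Bertozzini, Conti and Longo. A second example shows that outside our class even M\"obius covariance of an irreducible sector does not imply positivity.
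\end{abstract}

\section{Introduction}

The stability of a quantum field theory rests on a lower bound for its energy. In the vacuum sector such a bound is postulated. The charged sectors, however, are determined by the vacuum theory, so for them it has to be proved or disproved.

We study this problem for chiral theories, described by M\"obius covariant nets of von Neumann algebras on the circle. Covariant sectors of finite statistical dimension are known to have positive energy \cite{GL,BCL}. Bertozzini, Conti and Longo \cite{BCL} took up the infinite dimensional case. They found a reducible covariant representation with negative energy and left open whether an irreducible one exists. They expected that it does not, at least for strongly additive nets.

For conformal, that is, diffeomorphism covariant nets the problem is solved. D'Antoni, Fredenhagen and K\"oster \cite{DFK} showed that the M\"obius symmetry has an inner implementation in every representation, and Weiner \cite{We} proved that its energy is positive. Later Henriques \cite{He} implemented all diffeomorphisms in every representation, and Del Vecchio, Iovieno and Tanimoto \cite{DIT} extended the positivity to solitons. These results require a stress-energy tensor that generates the M\"obius symmetry. Such a field is already missing in an infinite tensor product of nontrivial strongly additive conformal nets: by Carpi and Weiner \cite[Sect.~6]{CW}, the product is strongly additive but not conformal.

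Here we only ask that the conformal Hamiltonian of the net be the limit of those of an increasing family of conformal subnets, and we call such a net \emph{approximately conformal}. For these nets we determine exactly when positivity holds. To a representation $\rho$ we attach the group $\Gamma_\rho$ of M\"obius transformations that are unbroken in it. For irreducible $\rho$ these are the unitarily implementable ones. Theorem \ref{main} says that $\rho$ is M\"obius covariant with positive energy if and only if $\Gamma_\rho$ is nonelementary. No continuity, finiteness of statistics, split property or strong additivity is assumed. For instance, an irreducible representation has positive energy as soon as the two maps $x\mapsto x+1$ and $x\mapsto-1/x$ are implementable. For a conformal net $\Gamma_\rho$ is always the whole group by \cite{DFK}, so the theorem contains Weiner's positivity of the conformal Hamiltonian. We do not reprove his result: it enters as an input for the subnets.

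Three complements show that the hypotheses are needed. First, an irreducible sector of a strongly additive, approximately conformal net can be translation-dilation covariant with energy spectrum $\RR$ (Theorem \ref{affine}). Translation-dilation covariance is the notion of covariance defined in \cite[Sect.~3]{BCL}, so the question left open there has a negative answer, even for strongly additive nets. Second, no elementary group suffices in our criterion (Corollary \ref{sharp}). Third, the question of \cite{BCL} may also be read with full M\"obius covariance and irreducibility on the circle. For general nets the answer is then again negative, even under the trace class condition (Theorem \ref{twisted}). We do not decide this second version for strongly additive nets that fail to be approximately conformal, and we know no example of such a net.

The proof of the criterion goes as follows. Each conformal subnet $\A_i$ supplies a positive energy representation $U^i_\rho$ of the M\"obius group in the charged sector, and we would like to pass to the limit. In general the limit does not exist, since the charge may cost infinite energy. We therefore look at the quotients $(U^i_\rho)^*U^j_\rho$, which again have positive energy. Their dilation generators give bounded operators that increase with an interval and change sign when the interval is replaced by its complement. These operators are asymptotically central, hence asymptotically $\Gamma_\rho$-invariant. For a nonelementary group the three properties force them to tend to zero, and so the $U^i_\rho$ converge.

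The last step is a form of nonamenability, and this suggests the first counterexample. The translation-dilation group is amenable, so an unlimited reservoir of energy can be hidden in the tail of an infinite tensor product without spoiling irreducibility. Large orbifolds make the tail invisible to local observables.

We begin by fixing notation and stating the known results that will be used.

\section{Preliminaries}

\subsection{Nets on the circle and their representations}

Hilbert spaces are separable, scalar products are linear in the second variable, and group representations are unitary and strongly continuous. Let $\I$ be the set of nonempty, nondense open arcs of $S^1$, and let $I^c$ be the interior of $S^1\setminus I$. We write $\mob\simeq\mathrm{PSL}(2,\RR)$ for the M\"obius group, $\tmob$ for its universal cover and $R_t$ for the rotations. In the picture $S^1=\RR\cup\{\infty\}$ the translations $\tau_ax=x+a$ and dilations $\delta_tx=e^tx$ generate the \textbf{translation-dilation group} $\Aff$. For $I=g(0,\infty)$, $g\in\mob$, put $\delta^I_t=g\delta_tg^{-1}$. This does not depend on the choice of $g$, and $\delta^{I^c}_t=\delta^I_{-t}$. One-parameter subgroups are tacitly lifted to $\tmob$.

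A representation of $\tmob$ has \textbf{positive energy} if the generator of rotations is positive or, equivalently, if that of translations is \cite[Lemma 3.1]{We}. A one-parameter unitary group $u$ has a positive generator exactly when $\int f(t)u(t)\,dt=0$ for all $f\in L^1(\RR)$ such that $\int f(t)e^{ipt}dt=0$ for $p\geq0$. Hence positivity survives locally uniform strong limits.

A \textbf{M\"obius covariant net} $(\A,U)$ is an inclusion preserving assignment $I\mapsto\A(I)$ of von Neumann algebras on a Hilbert space, together with a positive energy representation $U$ of $\mob$. Algebras of disjoint intervals commute, $\alpha_g=\Ad U(g)$ maps $\A(I)$ onto $\A(gI)$, and there is a $U$-invariant unit vector $\Omega$, unique up to phase and cyclic for the net. We write $\omega$ for the vacuum state and $U(R_t)=e^{itL_0}$. The standard consequences will be used freely \cite{GL,FJ}: the Reeh--Schlieder property, Haag duality, additivity, and the fact that the $\A(I)$ are type III factors unless the net is trivial. The net is \textbf{strongly additive} if the algebras of the two components of $I\setminus\{p\}$ generate $\A(I)$ whenever $p\in I$.

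A \textbf{representation} $\rho$ of $\A$ is a family of normal unital representations $\rho_I$ of the $\A(I)$ on one space $\HH_\rho$, compatible with inclusions. Let $\rho(\A)$ be the von Neumann algebra generated by their images. We call $\rho$ \textbf{irreducible on the line} if the bounded intervals of $\RR$ already generate $\BB(\HH_\rho)$. The vacuum representation has this property, by additivity, duality and factoriality.

A unitary $u$ \textbf{implements} $g$ if $\Ad u\circ\rho_I=\rho_{gI}\circ\alpha_g$ for all $I$. We call $\rho$ \textbf{M\"obius covariant}, or \textbf{$\Aff$-covariant}, if there is an implementing representation of $\tmob$, or of $\Aff$. We say that $\rho$ has \textbf{positive energy} if there is an implementing representation of $\tmob$ with positive energy. An implementing representation is \textbf{inner} if its values lie in $\rho(\A)$. Since $\tmob$ is perfect, it has at most one inner implementing representation \cite[Prop.~2]{Ko}.

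\begin{definition}
An element $g\in\mob$ is \textbf{unbroken} in $\rho$ if there is an automorphism $\beta_g$ of $\rho(\A)$ that fixes the center pointwise and satisfies $\beta_g\circ\rho_I=\rho_{gI}\circ\alpha_g$ for all $I\in\I$. The group of unbroken elements is denoted by $\Gamma_\rho$.
\end{definition}

A subgroup of $\mob$ is \textbf{elementary} if it fixes a point of the closed unit disc or preserves a pair of points of $S^1$. Up to conjugacy it then lies in the rotation group, in $\Aff$, or in the stabilizer of $\{0,\infty\}$. Every other subgroup contains two hyperbolic elements without a common fixed point \cite[Sect.~5.1]{Be}.

\subsection{Conformal subnets}

A net is \textbf{conformal} if $U$ extends to a strongly continuous projective representation of $\diff$ that acts covariantly, with $U(\gamma)\in\A(I)$ whenever $\gamma$ is supported in $I$. The following is all that we need about such nets.

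\begin{theorem}\label{known}
Every representation $\rho$ of a conformal net $(\B,U)$ has an inner implementing representation $U^\B_\rho$ of $\tmob$ \cite{DFK}. It has positive energy \cite[Theorem 3.8]{We}. It extends to a projective representation of the universal cover of $\diff$ in which a diffeomorphism $\gamma$ supported in $I$, lifted along a path of such diffeomorphisms, is represented by $\rho_I(U(\gamma))$ \cite{He}, \cite[Sect.~2.1]{Gui}.
\end{theorem}

A \textbf{subnet} $\B\subset\A$ is an inclusion preserving, $U$-covariant family of von Neumann subalgebras $\B(I)\subset\A(I)$. Restriction to the cyclic subspace of $\Omega$ is faithful on each $\B(I)$ and gives a M\"obius covariant net. If that net is conformal, we call $\B$ a conformal subnet. Theorem \ref{known} then gives $U^\B_\rho$, with values in $\rho(\B)$, for every representation $\rho$ of $\A$. For the vacuum representation of $\A$ we write $U^\B$, and $U^\B(R_t)=e^{itL_0^\B}$. The next observation is due to K\"oster \cite{Ko}.

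\begin{lemma}\label{coset}
Let $V_1,V_2$ be representations of $\tmob$ such that $V_1$ takes values in a von Neumann algebra $\M$ and $\Ad V_1=\Ad V_2$ on $\M$. Then $V(g)=V_1(g)^*V_2(g)$ is a representation with values in $\M'$. If $V_2$ has positive energy, so does $V$.
\end{lemma}

\begin{proof}
The first statement is immediate. Conjugating $a\mapsto V_2(\tau_{e^{-s}a})$ by $V(\delta_s)$ shows that $a\mapsto V_1(\tau_{e^{-s}a})V(\tau_a)$ has a positive generator. Let $s\to\infty$.
\end{proof}

Thus $L_0^\B$ commutes strongly with $L_0$, and $0\leq L_0^\B\leq L_0$. In particular $U^\B$ fixes $\Omega$, and so it agrees with $U$ on the cyclic subspace of $\B$.

\begin{definition}\label{approx}
A M\"obius covariant net $\A$ is \textbf{approximately conformal} if it has a family of conformal subnets $\A_i$, directed by inclusion, such that $L_0^{\A_i}\zeta\to L_0\zeta$ for every eigenvector $\zeta$ of $L_0$.
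\end{definition}

The convergence then holds on the whole domain of $L_0$. It is automatic if the $\A_i$ generate $\A$. Indeed, the projections $e_i$ onto their cyclic subspaces then increase to $1$, and $L_0\zeta=n\zeta$ implies $\|(L_0-L_0^{\A_i})\zeta\|\leq n\|(1-e_i)\zeta\|$. So conformal nets are approximately conformal, and so are their infinite tensor products, taken along the vacuum vectors. The definition does not require that the $\A_i$ generate $\A$.

\section{Proof of the Positivity Criterion}

We start with some facts about the M\"obius group alone.

\begin{lemma}\label{group}
Let $V$ be a positive energy representation of $\tmob$. Write $V(R_t)=e^{itH}$, $V(\delta^I_t)=e^{itK(I)}$ and $S(I)=\tanh(\pi K(I))$. Then
\begin{itemize}
\item[(a)] $S(I^c)=-S(I)$ and $V(g)S(I)V(g)^*=S(gI)$;
\item[(b)] $I\subset J$ implies $S(I)\leq S(J)$;
\item[(c)] $\|K(I)\zeta\|^2\leq c_I\|H\zeta\|(\|H\zeta\|+\|\zeta\|)$ for all $\zeta$ in the domain of $H$, with $c_I$ independent of $V$.
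\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b) put $\Delta_a=\exp(-2\pi K((a,\infty)))$. Positivity of the energy gives
\[
\Delta_0^{1/2}V(\tau_1)\supset V(\tau_{-1})\Delta_0^{1/2},
\]
see \cite{Da} or \cite[Prop.~2.4]{BCL}. Since $\Delta_1=V(\tau_1)\Delta_0V(\tau_1)^*$, the quadratic form of $\Delta_0$ extends that of $\Delta_1$. Hence $(1+\Delta_1)^{-1}\leq(1+\Delta_0)^{-1}$. As $S((a,\infty))=2(1+\Delta_a)^{-1}-1$, this proves (b) for $(1,\infty)\subset(0,\infty)$. By (a) it follows for all inclusions with a common endpoint, and any inclusion is a composition of two of these.

For (c), note that $K(I)$ is a fixed linear combination of $H$ and the usual operators $L_{\pm1}$. In the irreducible representation of lowest weight $h>0$, with orthonormal basis $v_n$ and $Hv_n=(h+n)v_n$, these are weighted shifts with
\[
\|L_{-1}v_n\|^2=(n+1)(2h+n),\qquad \|L_1v_n\|^2=n(2h+n-1).
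\]
Both numbers are at most $(h+n)^2+2(h+n)$. A general $V$ is a direct integral of such representations and trivial ones.
\end{proof}

The operators $U^\B_\rho(g)$ need not act geometrically on the larger net. Their action is nevertheless local, and it is the same in every representation. For the vacuum case compare \cite{Ko2}.

\begin{lemma}\label{local}
Let $\B\subset\A$ be a conformal subnet, $\rho$ a representation of $\A$ and $g_t$ a one-parameter subgroup of $\tmob$. Suppose that $J,L\in\I$ satisfy $g_t\overline J\subset L$ for $|t|\leq T$. Then for these $t$ and all $x\in\A(J)$ we have $\Ad U^\B(g_t)(x)\in\A(L)$ and
\[
\Ad U^\B_\rho(g_t)(\rho_J(x))=\rho_L\bigl(\Ad U^\B(g_t)(x)\bigr).
\]
\end{lemma}

\begin{proof}
Multiply the vector field of $g_t$ by a smooth function that is supported in $L$ and equals $1$ near $\bigcup_{|t|\leq T}g_t\overline J$. Let $\gamma_t$ be the resulting flow. For $|t|\leq T$ the diffeomorphisms $\gamma_t^{-1}g_t$ are supported in $J^c$. By Theorem \ref{known} there are unitaries $u\in\B(L)$ and $v\in\B(J^c)$, independent of $\rho$, with $U^\B_\rho(g_t)=\rho_L(u)\rho_{J^c}(v)$ up to a phase. By locality, $\Ad U^\B_\rho(g_t)(\rho_J(x))=\rho_L(uxu^*)$. In the vacuum representation this reads $\Ad U^\B(g_t)(x)=uxu^*$.
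\end{proof}

From now on in this section $\A$ is approximately conformal, with subnets $\A_i$ as in Definition \ref{approx}, and $\rho$ is a representation of $\A$. We abbreviate $U^{\A_i}_\rho$ and $U^{\A_i}$ to $U^i_\rho$ and $U^i$. For $\A_i\subset\A_j$, Lemma \ref{coset} shows that
\[
V_{ij}(g)=U^i_\rho(g)^*U^j_\rho(g)\in\rho(\A_j)\cap\rho(\A_i)'
\]
is a positive energy representation. Let $K_{ij}(I)$ and $S_{ij}(I)$ be its operators from Lemma \ref{group}. A superscript $0$ indicates the same objects in the vacuum representation. Limits are taken over the pairs $(i,j)$ with $\A_i\subset\A_j$, ordered componentwise.

On the domain of $L_0$, the rotation generator of $V^0_{ij}$ is $L_0^{\A_j}-L_0^{\A_i}$. Lemma \ref{group}(c) therefore gives
\begin{equation}\label{small}
K^0_{ij}(I)\zeta\to0\qquad\text{for all $\zeta$ in the domain of $L_0$.}
\end{equation}
The same argument applies to $(U^i)^*U$. Since the dilation groups $\delta^I$ generate $\tmob$, it shows that $U^i(g)\to U(g)$ strongly for every $g$. In $\rho$ the analogous convergence may fail, but the following trace of it remains.

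\begin{proposition}\label{central}
For each $I\in\I$, every weak cluster point of $S_{ij}(I)$ lies in the center of $\rho(\A)$.
\end{proposition}

\begin{proof}
Let $J$ be an interval whose closure misses at least one endpoint of $I$. Let $x=x^*\in\A(J)$ have norm at most $1$, with $x\Omega$ in the domain of $L_0$, and put $y=\rho_J(x)$. Additivity and smoothing over small rotations show that such elements $y$ generate $\rho(\A)$. So it suffices to prove that $[S_{ij}(I),y]\to0$ strongly.

We have
\[
\tanh(\pi k)=\lim_{\varepsilon\to0}\frac1{2\pi i}\int_{|t|>\varepsilon}\frac{e^{ikt}}{\sinh(t/2)}\,dt,
\]
and the truncated integrals are bounded uniformly in $k$ and $\varepsilon$. Put $y_t=\Ad V_{ij}(\delta^I_t)(y)$, so that $[V_{ij}(\delta^I_t),y]=V_{ij}(\delta^I_t)(y-y_{-t})$. For $\eta\in\HH_\rho$ we obtain
\begin{equation}\label{comm}
\|[S_{ij}(I),y]\eta\|\leq\frac1{2\pi}\int_\RR\frac{\|(y_t-y)\eta\|}{|\sinh(t/2)|}\,dt.
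\end{equation}

Fix $T>0$. The region $|t|>T$ contributes at most $\varepsilon_T\|\eta\|$, where $\varepsilon_T$ depends only on $T$ and tends to $0$ as $T\to\infty$. Since $\overline J$ misses a fixed point of $\delta^I$, we can apply Lemma \ref{local} twice, using intervals whose closures miss that point. We get an interval $L$, independent of $i$ and $j$, such that
\[
y_t=\rho_L(x_t),\qquad x_t=\Ad V^0_{ij}(\delta^I_t)(x)\in\A(L)\qquad(|t|\leq T).
\]
As $V^0_{ij}$ fixes $\Omega$, we have $\|(x_t-x)\Omega\|\leq|t|\,\|K^0_{ij}(I)x\Omega\|$.

Suppose that, for some constant $C$, we have $\|\rho_L(z)\eta\|\leq C\|z\Omega\|$ for all $z\in\A(L)$. Such vectors $\eta$ are dense, because $\rho_L$ is contained in a multiple of the identity representation and $\A(L)'\Omega$ is dense. For them the contribution of $|t|\leq T$ to (\ref{comm}) tends to zero by (\ref{small}). Thus
\[
\limsup\|[S_{ij}(I),y]\eta\|\leq\varepsilon_T\|\eta\|
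\]
on a dense set. The commutators are uniformly bounded, so this holds for all $\eta$. Let $T\to\infty$.
\end{proof}

\begin{lemma}\label{cross}
A nonelementary subgroup of $\mob$ contains two hyperbolic elements whose pairs of fixed points separate each other on $S^1$.
\end{lemma}

\begin{proof}
Take hyperbolic $g,h$ in the subgroup without a common fixed point. Denote their attracting fixed points by $g^+,h^+$ and the repelling ones by $g^-,h^-$. If the pairs do not separate each other, we may pass to inverses and assume that the cyclic order is $g^+,g^-,h^+,h^-$. Choose small disjoint closed arcs around these points. For large $n$, the element $g^nh^{-n}$ maps the arc around $g^+$ into its interior, and its inverse does the same to the arc around $h^+$. So it is hyperbolic, with fixed points in these two arcs. Likewise $g^{-n}h^n$ is hyperbolic, with fixed points in the arcs around $g^-$ and $h^-$.
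\end{proof}

\begin{proposition}\label{rigid}
If $\Gamma_\rho$ is nonelementary, then $V_{ij}(g)\to1$ strongly, uniformly for $g$ in compact subsets of $\tmob$.
\end{proposition}

\begin{proof}
Let $g\in\Gamma_\rho$ and choose a lift $\tilde g$. On $\rho(\A_j)$ the automorphism $\beta_g$ equals $\Ad\bigl(V_{ij}(\tilde g)U^i_\rho(\tilde g)\bigr)$, and $U^i_\rho(\tilde g)$ commutes with $S_{ij}(I)$. Hence $\beta_g(S_{ij}(I))=S_{ij}(gI)$. Since $\beta_g$ is normal and fixes the center, Proposition \ref{central} and weak compactness give
\begin{equation}\label{inv}
S_{ij}(gI)-S_{ij}(I)\to0\quad\text{weakly}\qquad(g\in\Gamma_\rho,\ I\in\I).
\end{equation}

Write $I\sim J$ if $S_{ij}(I)-S_{ij}(J)\to0$ strongly. This is an equivalence relation. For $p\neq q$ let $\I(p,q)=\{I\in\I:p\in I,\ q\in I^c\}$. Suppose that $p,q$ are the fixed points of a hyperbolic $g\in\Gamma_\rho$. We claim that any two intervals $I,J\in\I(p,q)$ are equivalent. Replacing $g$ by a suitable positive or negative power, we have $gI\subset I\cap J$ and $I\cup J\subset g^{-1}I$. By Lemma \ref{group}(b),
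\[
0\leq S_{ij}(J)-S_{ij}(gI)\leq S_{ij}(g^{-1}I)-S_{ij}(gI).
\]
The right side tends weakly to zero by (\ref{inv}). Uniformly bounded positive operators that tend to zero weakly do so strongly, so $J\sim gI$. In the same way $I\sim gI$, which proves the claim.

By Lemma \ref{cross} there are two such pairs, $\{p,q\}$ and $\{p',q'\}$, in the cyclic order $p,p',q,q'$. The set $\I(p',q')$ meets both $\I(p,q)$ and $\I(q,p)$. It follows that $I\sim I^c$ for every $I\in\I(p,q)$, that is,
\[
2S_{ij}(I)=S_{ij}(I)-S_{ij}(I^c)\to0\quad\text{strongly.}
\]
For $|t|\leq1$ the function $|e^{itk}-1|$ is bounded by a fixed multiple of $|\tanh(\pi k)|$. So $V_{ij}(\delta^I_t)\to1$ strongly, uniformly for $|t|\leq1$.

In a line coordinate with $p=0$ and $q=\infty$, the vector fields of these dilation groups are $(x-a)(b-x)/(b-a)$ with $a<0<b$. They span the Lie algebra. Hence, for three suitable intervals, the products $\delta^{I_1}_{t_1}\delta^{I_2}_{t_2}\delta^{I_3}_{t_3}$ with $|t_k|\leq1$ form a neighborhood of the identity. Every compact set lies in a power of this neighborhood, and $g\mapsto\|V_{ij}(g)\xi-\xi\|$ is subadditive. The assertion follows.
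\end{proof}

\begin{theorem}\label{main}
Let $\rho$ be a representation of an approximately conformal net. The following are equivalent:
\begin{itemize}
\item[(1)] $\Gamma_\rho$ is nonelementary;
\item[(2)] $\Gamma_\rho=\mob$;
\item[(3)] $\rho$ has positive energy;
\item[(4)] the $U^i_\rho$ converge strongly, uniformly on compact sets, to an inner implementing representation of $\tmob$ with positive energy.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial. By Borchers' theorem \cite{Bo}, a one-parameter unitary group with positive generator that normalizes a von Neumann algebra acts on it by inner automorphisms. Under (3) this applies to the translations and their conjugates. These generate $\mob$, so (2) follows.

Assume (1). We have $\|U^j_\rho(g)\xi-U^i_\rho(g)\xi\|=\|V_{ij}(g)\xi-\xi\|$. By Proposition \ref{rigid} the $U^i_\rho$ therefore converge strongly, uniformly on compact sets. The limit $U_\rho$ is a strongly continuous representation by isometries, hence by unitaries. It takes values in $\rho(\A)$, and it has positive energy because every $U^i_\rho$ does.

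It remains to see that $U_\rho$ is implementing. Given a one-parameter subgroup $g_t$, choose $T>0$ such that, for every $J$ of length less than $\pi$, the set $\bigcup_{|t|\leq T}g_t\overline J$ lies in some $L\in\I$. Recall that $U^i(g_t)\to U(g_t)$. Lemma \ref{local} and the normality of $\rho_L$ give, for $x\in\A(J)$ and $|t|\leq T$,
\[
\Ad U_\rho(g_t)(\rho_J(x))=\lim_i\rho_L\bigl(\Ad U^i(g_t)(x)\bigr)=\rho_{g_tJ}(\alpha_{g_t}(x)).
\]
By additivity $U_\rho(g_t)$ implements $g_t$, and such elements generate $\tmob$.
\end{proof}

If $\rho(\A)$ is a factor, the condition on the center is empty. Since $\mathrm{PSL}(2,\ZZ)$ is nonelementary, we obtain the following.

\begin{corollary}\label{factor}
Every M\"obius covariant factor representation of an approximately conformal net has positive energy. The same conclusion holds for a factor representation in which only $x\mapsto x+1$ and $x\mapsto-1/x$ are assumed to be implementable.
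\end{corollary}

\section{Sectors without Positive Energy}

\subsection{Representations of infinite tensor products}

Let $(\C,U)$ be the $\mathrm U(1)$-current net on its Fock space $\F$. It is conformal, split and strongly additive \cite{BSM,BDL}. The parity of the particle number is an internal symmetry commuting with the diffeomorphisms. Let $\F_+$ be the even and $\E$ the odd subspace.

For $N\geq2$ let $G_N$ be the finite group of unitaries on $\F^{\otimes N}$ generated by the cyclic shift and the parities of the single factors. Its fixed point net $\B_N\subset\C^{\otimes N}$ is conformal. It is also strongly additive, since this property passes to fixed point nets under compact groups \cite{Xu}. Put
\[
\K_N=\E\otimes\F_+^{\otimes(N-1)},\qquad \iota_N:\E\to\K_N,\quad\iota_N\eta=\eta\otimes\Omega^{\otimes(N-1)}.
\]
The projection $p$ onto $\K_N$ lies in $G_N''$. It is minimal there, since $pkp\in\{0,p,-p\}$ for $k\in G_N$. Averaging over $G_N$ shows that the $\B_N(I)$, with $I$ a bounded interval of $\RR$, generate $G_N'$. So $\B_N$ acts on $\K_N$ by a representation that is irreducible on the line. It is M\"obius covariant with $L_0\geq1$, and $\iota_N$ intertwines the M\"obius actions.

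For large $N$, local observables cannot tell the vectors of $\iota_N\E$ from the vacuum. The mechanism is that of the W-state code of \cite{Fa}: one excitation is hidden among many copies.

\begin{lemma}\label{hide}
Let $I\in\I$, let $\X$ be a Hilbert space and $\Psi\in\E\otimes\X$ a unit vector, and let $\psi$ be the state that $\Psi$ induces on $\BB(\X)$. On $\B_N(I)\bar\otimes\BB(\X)$, the norm distance between $\omega\otimes\psi$ and the vector state of $(\iota_N\otimes1)\Psi$ tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Approximating $\Psi$ by finite sums of elementary tensors, it suffices to show that for $\xi,\eta\in\F$
\[
\langle\xi^{(1)},x\eta^{(1)}\rangle-\langle\xi,\eta\rangle\omega(x)\to0
\]
uniformly on the unit ball of $\B_N(I)$. Here $\eta^{(k)}$ has $\eta$ in the $k$th place and $\Omega$ elsewhere. By density we may take $\eta=b\Omega$ with $b\in\C(I)'$. Write $b^*\xi=\langle\eta,\xi\rangle\Omega+\zeta$, so that $\zeta\perp\Omega$. The difference above equals $\langle\zeta^{(1)},x\Omega^{\otimes N}\rangle$. Since $x\Omega^{\otimes N}$ is shift invariant, we may replace $\zeta^{(1)}$ by $N^{-1}\sum_k\zeta^{(k)}$. This vector has norm $\|\zeta\|/\sqrt N$.
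\end{proof}

Let $\mathfrak M=\bigcup_n\BB(\E^{\otimes n})$, with the embeddings $x\mapsto x\otimes1$. The M\"obius group acts on it by $\Ad U(g)^{\otimes n}$. A \textbf{chain representation} is a unital $*$-representation of $\mathfrak M$ that is normal on each $\BB(\E^{\otimes n})$. Every irreducible chain representation can be placed inside a charged sector.

\begin{proposition}\label{realize}
Let $\Pi$ be an irreducible chain representation. There are integers $N_k\geq2$ and a representation $\rho$ of the strongly additive, approximately conformal net $\A=\bigotimes_k\B_{N_k}$, on a space $\HH_\rho\supset\HH_\Pi$, with these properties.
\begin{itemize}
\item[(a)] $\rho$ is irreducible on the line.
\item[(b)] Every unitary implementing some $g\in\mob$ in $\Pi$ extends to one implementing $g$ in $\rho$. Implementing representations of subgroups extend to implementing representations.
\item[(c)] $\rho$ is not M\"obius covariant.
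\end{itemize}
\end{proposition}

\begin{proof}
By normality $\HH_\Pi=\E^{\otimes n}\otimes\T_n$, where $\T_{n-1}=\E\otimes\T_n$. Given $N_1,\dots,N_n$, put
\[
\K_{[n]}=\K_{N_1}\otimes\dots\otimes\K_{N_n},\qquad \HH_n=\K_{[n]}\otimes\T_n,
\]
and embed $\HH_{n-1}$ in $\HH_n$ by $\iota_{N_n}$, starting from $\HH_0=\HH_\Pi$. Fix a unit vector $\Psi\in\HH_\Pi$ and a sequence $I_l\in\I$ such that every interval lies in some $I_l$. We choose the $N_n$ recursively. Regard $\Psi\in\HH_{n-1}$ as a vector of $\E\otimes\X$, where $\X=\K_{[n-1]}\otimes\T_n$. Take $N_n$ so large that the distance in Lemma \ref{hide} is at most $2^{-n}$ for $I_1,\dots,I_n$.

Let $\HH_\rho$ be the completion of $\bigcup_n\HH_n$. The algebras $\BB(\K_{[n]})$ act on it normally and compatibly, and $\HH_\Pi$ is cyclic for their union. The range projections of $\iota_{N_1}\otimes\dots\otimes\iota_{N_n}$ decrease to the projection onto $\HH_\Pi$. So an operator commuting with all $\BB(\K_{[n]})$ preserves $\HH_\Pi$ and commutes there with $\Pi$. It is therefore a scalar, and the union acts irreducibly.

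With $\A_n=\bigotimes_{k\leq n}\B_{N_k}$, we now have a representation of $\bigcup_n\A_n(I)$ for each $I$. We show that it extends normally to $\A(I)$. Fix $m$, and consider for $n\geq m$ the von Neumann algebras
\[
Q_n=\BB(\K_{[m]})\bar\otimes\bigotimes_{m<k\leq n}\B_{N_k}(I)\ \subset\ Q=\BB(\K_{[m]})\bar\otimes\bigotimes_{k>m}\B_{N_k}(I).
\]
Let $\varphi_n$ be the normal state of $Q$ given by the product of the vector state of $\Psi$ on $Q_n$ with the vacuum on the remaining factors. By the choice of $N_n$ we have $\|\varphi_n-\varphi_{n-1}\|\leq2^{-n}$ for large $n$. The limit is a normal state of $Q$ that agrees with the vector state of $\Psi$ on every $Q_n$. Consequently, for $X\in\BB(\K_{[m]})$, the vector functional of $X\Psi$ on $\bigcup_n\A_n(I)$ extends normally to $\A(I)$. As $m$ and $X$ vary, the vectors $X\Psi$ form a dense subspace. Hence the representation extends to a normal representation $\rho_I$. The $\rho_I$ are compatible with inclusions, by weak density. The algebras of bounded intervals generate every $\BB(\K_{[n]})$, which proves (a).

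A unitary implementing $g$ in $\Pi$ has the form $U(g)^{\otimes n}\otimes u_n$ for every $n$. On $\HH_n$ take the tensor product of $u_n$ with the M\"obius action of $g$ on $\K_{[n]}$. These unitaries are compatible with the embeddings and define a unitary on $\HH_\rho$. It implements $g$ on each $\A_n$, and so on $\A$ by normality. The construction preserves products and strong continuity. This proves (b).

By uniqueness of inner implementations, $U^{\A_n}_\rho$ is a multiple of the M\"obius representation on $\K_{[n]}$. Its rotation generator is therefore at least $n$. The resolvents of these generators tend to zero, so condition (4) of Theorem \ref{main} fails. Now Corollary \ref{factor} gives (c).
\end{proof}

\subsection{Translation-dilation covariance}

Let $\lambda$ be the left regular representation of $\Aff$ on $\LL=L^2(\Aff)$. We shall construct an irreducible chain representation whose implementation of $\Aff$ contains $\lambda$. Covariant irreducible representations for abelian groups were studied by Kishimoto \cite{Ki}. Our construction combines the iterated isometries of finitely correlated states \cite{FNW} with a reference frame, used as in \cite{HNPS}. The role of the almost invariant function $c$ below resembles that of an embezzling state \cite{DH}.

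Recall that $\Aff$ has exactly one irreducible representation whose translation generator is positive and injective, and that every representation with this property is a multiple of it. No element of $\Aff$ other than the identity has an eigenvector in it. The representation on $\E$ is such a multiple. Its multiplicity is infinite, because each odd particle number contributes.

\begin{lemma}\label{transfer}
Let $\X$ be a Hilbert space, $F\subset\X\otimes\LL$ a finite set and $\varepsilon>0$. There are an isometry $W:\LL\to\E\otimes\LL$ intertwining $\lambda$ with $U\otimes\lambda$, a Hilbert space $\Y$, a unitary $Z:\E\to\LL\otimes\Y$ and a unit vector $\chi\in\Y\otimes\LL$ such that
\[
\|(1_\X\otimes(Z\otimes1)W)\Psi-\Psi\otimes\chi\|<\varepsilon\qquad(\Psi\in F).
\]
\end{lemma}

\begin{proof}
Both terms depend isometrically on $\Psi$, so it suffices to treat finitely many vectors $\xi\in\LL$, with $\X$ absent. Let $c\in\LL$ be a continuous unit vector with compact support $C$, and let $r\in\NN$. Both will be chosen at the end. Fix a unit vector $\eta\in\E$ and put
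\[
\Y=\E^{\otimes r^2},\qquad\eta_y=(U(y)\eta)^{\otimes r^2}\quad(y\in\Aff).
\]
By the facts just recalled, we may identify $\E$ with $\LL\otimes\Y$ so that $U(h)=1\otimes U(h)^{\otimes r^2}$ for $h\in\Aff$. View vectors of $\E\otimes\LL$ and $\Y\otimes\LL$ as vector valued functions on $\Aff$, and define
\[
(W\xi)(y)=\lambda(y)^{-1}(c_y\xi)\otimes\eta_y,\qquad\chi(y)=c(y)\eta_y,
\]
where $c_y(g)=c(g^{-1}y)$. Left invariance of Haar measure shows that $W$ is an isometry. It is an intertwiner because $c_y\lambda(h)\xi=\lambda(h)(c_{h^{-1}y}\xi)$.

The unitary $Z$ will estimate $y$ from $\eta_y$ and then undo $\lambda(y)^{-1}$. Let $b_1,b_2,\dots$ be the projections onto the lines through a dense sequence of unit vectors of $\E$. The map
\[
m:C\to[0,1]^\NN,\qquad m(y)_k=\langle U(y)\eta,b_kU(y)\eta\rangle,
\]
is continuous. It is injective, since distinct $y$ give distinct rays $U(y)\eta$. So it is a homeomorphism onto its image. Divide the factors of $\Y$ into $r$ blocks of length $r$, and for $k\leq r$ average $b_k$ over the factors of the $k$th block. These $r$ averages commute and have finite spectrum. Let $E_s$ be their joint spectral projections, with the joint eigenvalues $s$ extended by zeros to points of $[0,1]^\NN$. Fix a metric for the product topology, choose $y_s\in C$ with $m(y_s)$ nearest to $s$, and set
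\[
Z=\sum_s\lambda(y_s)\otimes E_s.
\]
In the state $\eta_y$, $y\in C$, the $k$th average has mean $m(y)_k$ and variance at most $1/r$. Under the distribution $\|E_s\eta_y\|^2$ we thus have $s\to m(y)$, and hence $y_s\to y$, in probability as $r\to\infty$.

Comparing $c_y\xi$ first with $c(y)\xi$, we find
\begin{align*}
\|(Z\otimes1)W\xi-\xi\otimes\chi\|
&\leq\Bigl(\int|\xi(g)|^2\|\lambda(g)c-c\|^2dg\Bigr)^{1/2}\\
&\quad+\Bigl(\int|c(y)|^2\sum_s\|E_s\eta_y\|^2\|\lambda(y_sy^{-1})\xi-\xi\|^2dy\Bigr)^{1/2}.
\end{align*}
As $\Aff$ is amenable, there is a sequence of admissible $c$ with $\|\lambda(g)c-c\|\to0$ for every $g$. By dominated convergence we can choose $c$ so that the first term is small. With $c$ fixed, the second term tends to zero as $r\to\infty$, again by dominated convergence.
\end{proof}

\begin{theorem}\label{affine}
There is a strongly additive, approximately conformal net with a $\Aff$-covariant representation that is irreducible on the line and in which the generator of translations has spectrum $\RR$.
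\end{theorem}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be an orthonormal basis of $\LL$. We define isometries $W_n:\LL\to\E^{\otimes n}\otimes\LL$, intertwining $\lambda$ with $U^{\otimes n}\otimes\lambda$, as follows. Let $W_1$ be any isometry given by Lemma \ref{transfer}. Given $W_n$, apply the lemma to $\X=\E^{\otimes n}$, $F=\{W_n\xi_1,\dots,W_n\xi_n\}$ and $\varepsilon=1/n$. Put $W_{n+1}=(1\otimes W)W_n$, and call the other data $\Y_n,Z_n,\chi_n$. With $Z_n$ acting on the last factor $\E$, we have
\begin{equation}\label{step}
\|Z_nW_{n+1}\xi_l-W_n\xi_l\otimes\chi_n\|<1/n\qquad(l\leq n).
\end{equation}

The formula $\Phi(x)=W_n^*(x\otimes1)W_n$, for $x\in\BB(\E^{\otimes n})$, consistently defines a unital completely positive map $\mathfrak M\to\BB(\LL)$. Let $\Pi$, on $\HH_\Pi\supset\LL$, be its minimal Stinespring dilation. The map
\begin{equation}\label{model}
\Pi(x)\xi\mapsto(x\otimes1)W_n\xi\qquad(x\in\BB(\E^{\otimes n}),\ \xi\in\LL)
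\end{equation}
extends to an isometry on the span of these vectors. This shows that $\HH_\Pi$ is separable and that $\Pi$ is a chain representation. Since $W_n$ is an intertwiner, it also shows that
\[
u(h)\Pi(x)\xi=\Pi\bigl(\Ad U(h)^{\otimes n}(x)\bigr)\lambda(h)\xi
\]
defines an implementing representation of $\Aff$. Its restriction to $\LL$ is $\lambda$.

To prove irreducibility, fix $j$ and consider the contractions
\[
a_n=Z_n^*\bigl(|W_n\xi_j\rangle\langle W_n\xi_1|\otimes1_{\Y_n}\bigr)Z_n\in\BB(\E^{\otimes(n+1)}).
\]
Let $x\in\BB(\E^{\otimes m})$ and $n\geq m,j,l$. Then $x$ commutes with $Z_n$, and $\langle W_n\xi_1,(x\otimes1)W_n\xi_l\rangle=\langle\xi_1,\Pi(x)\xi_l\rangle$. Using (\ref{model}) at level $n+1$, and (\ref{step}) for $\xi_l$ and $\xi_j$, we obtain
\[
\|\Pi(a_n)\Pi(x)\xi_l-\langle\xi_1,\Pi(x)\xi_l\rangle\xi_j\|\leq2\|x\|/n.
\]
Thus $\Pi(a_n)\to|\xi_j\rangle\langle\xi_1|$ strongly. An operator commuting with $\Pi$ therefore multiplies all $\xi_j$ by the same scalar. Since $\LL$ is cyclic, $\Pi$ is irreducible.

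Now apply Proposition \ref{realize}. The resulting implementation of $\Aff$ contains $\lambda$, whose restriction to the translations is a multiple of the regular representation of $\RR$.
\end{proof}

\emph{Remark.} By irreducibility, no other implementation of the translations has a positive generator. The local algebras are type III factors and $\HH_\rho$ is separable, so $\rho$ is equivalent to an endomorphism localized in any prescribed interval. It is therefore an irreducible, transportable, covariant morphism in the sense of \cite[Sect.~3]{BCL}.

\begin{corollary}\label{sharp}
A subgroup $\Gamma\subset\mob$ is nonelementary if and only if, for every approximately conformal net, every irreducible representation $\rho$ with $\Gamma\subset\Gamma_\rho$ has positive energy.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. For the other we may conjugate $\Gamma$. By Proposition \ref{realize}, it then suffices to find, for each of the three groups listed in Section 2.1, an irreducible chain representation in which its elements are implementable. For $\Aff$ this was just done. In the other two cases we use the infinite tensor product of copies of $\E$ along unit vectors $\eta_k$. For the rotations, let the $\eta_k$ be eigenvectors of $L_0$.

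The stabilizer of $\{0,\infty\}$ is generated by the dilations and the involution $w:x\mapsto-1/x$. The dilation generator on $\E$ has spectrum $\RR$ and changes sign under $\Ad U(w)$. So its spectral subspace for $[-2^{-k},2^{-k}]$ contains an eigenvector $\eta_k$ of $U(w)$. For each $h$ in the stabilizer we then have $\sum_k\|\pm U(h)\eta_k-\eta_k\|<\infty$ with suitable signs, and $\bigotimes_k(\pm U(h))$ implements $h$.
\end{proof}

\subsection{M\"obius covariance}

Finally, we show that the assumption on the net in Corollary \ref{factor} cannot be omitted. The derivative of the $\mathrm U(1)$-current has noncovariant sectors \cite{GLW}. We shall use a twisted sector of its even part, which turns out to be covariant. The commutators of the modes are proportional to $m^3-m$, and the example comes from the negative value of this polynomial at $m=\frac12$.

Let $\mathcal S_\pm$ be the space of real smooth functions on $\RR$ with $f(\theta+2\pi)=\pm f(\theta)$. Put $f_m=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{im\theta}d\theta$, where $m\in\ZZ$ for $\mathcal S_+$ and $m\in\ZZ+\frac12$ for $\mathcal S_-$. The group $\tmob$ acts on the angle $\theta$, and on $\mathcal S_\pm$ by $g_*f=(g'f)\circ g^{-1}$. Define real linear maps with dense range in $\ell^2$ by
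\begin{align*}
\kappa_+f&=\bigl(\sqrt{m^3-m}\,f_m\bigr)_{m=2,3,\dots},\\
\kappa_-f&=\sqrt{3/8}\;\overline{f_{1/2}}\ \oplus\ \bigl(\sqrt{m^3-m}\,f_m\bigr)_{m=3/2,5/2,\dots}.
\end{align*}
The complex conjugation compensates for the sign at $m=\frac12$, so in both cases
\begin{equation}\label{sympl}
\operatorname{Im}\langle\kappa_\pm f,\kappa_\pm h\rangle=-\frac1{4\pi}\int_0^{2\pi}f\,(h'''+h')\,d\theta.
\end{equation}
Let $\mu_\pm(f,h)=\operatorname{Re}\langle\kappa_\pm f,\kappa_\pm h\rangle$, and let $W_\pm(f)$ be the Weyl operator of $\kappa_\pm f$ on the Fock space over $\ell^2$.

The form $\langle\kappa_+\cdot,\kappa_+\cdot\rangle$ is M\"obius invariant and gives the representation of lowest weight $2$. The algebras $\D(I)=\{W_+(f):\operatorname{supp}f\subset I\}''$ form the net of the derivative of the current \cite{GLW}. Let $\D^{\rm ev}$ be its fixed point net under the parity $W_+(f)\mapsto W_+(-f)$. For this net $\operatorname{Tr}q^{L_0}\leq\prod_{m\geq2}(1-q^m)^{-1}<\infty$ when $0<q<1$, so it is split \cite{BDL}.

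We use the following consequence of the Araki--Yamagami theorem \cite{AY} and the Powers--St{\o}rmer inequality, applied as in \cite{Ve}. Two centered quasifree states of a Weyl algebra are quasi-equivalent if their real covariance forms define equivalent norms and differ by a trace class operator on the completion. Recall also that a Fock representation, restricted to the Weyl algebra of a real subspace, is a multiple of the GNS representation of the restricted vacuum state.

\begin{lemma}\label{qe}
(a) Let $\hat I\subset\RR$ be an interval lifting $I\in\I$, and extend real $f\in C_c^\infty(\hat I)$ periodically for $W_+$ and antiperiodically for $W_-$. Then $W_+(f)\mapsto W_-(f)$ extends to a normal representation of $\D(I)$.

(b) There is a representation $V$ of $\tmob$, commuting with the parity, such that $V(g)W_-(f)V(g)^*=W_-(g_*f)$ for all $f\in\mathcal S_-$.
\end{lemma}

\begin{proof}
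(a) By (\ref{sympl}) the Weyl relations agree on $C_c^\infty(\hat I)$. On this space both forms $\mu_\pm$ give norms equivalent to the Sobolev norm of order $\frac32$. For $\mu_-$ this holds because $|m^3-m|$ is comparable to $(1+|m|)^3$ on the half-integers. The form $\mu_+$ gives, up to equivalence, the quotient norm of $H^{3/2}(S^1)$ modulo the span of $1,\cos\theta,\sin\theta$. This finite dimensional span meets the closed subspace of functions supported in $\overline I$ only in zero, which proves the equivalence for $\mu_+$.

Abel summation of the geometric series gives
\[
\mu_-(f,h)-\mu_+(f,h)=\frac1{4\pi^2}\iint_{\hat I\times\hat I}f(\theta)h(\theta')k(\theta'-\theta)\,d\theta\,d\theta',
\]
where, with $D=-i\,d/dt$,
\[
k(t)=\frac34\cos\frac t2+\operatorname{Re}\Bigl[(D^3-D)\frac{e^{it/2}}{1+e^{it/2}}\Bigr].
\]
This function is smooth for $|t|<2\pi$, and $\hat I$ has length less than $2\pi$. So the kernel is smooth near the closure of $\hat I\times\hat I$, and the difference is of trace class on the Sobolev space. The criterion above gives (a).

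(b) Take a smooth partition of unity on $S^1$ so fine that any two supports lie in a common interval. It reduces the comparison of bilinear forms on $\mathcal S_-$ to the situation of (a). Since $\langle\kappa_+\cdot,\kappa_+\cdot\rangle$ is invariant, it follows that $g_*$ preserves (\ref{sympl}) on $\mathcal S_-$, and that $\mu_-(g_*\cdot,g_*\cdot)-\mu_-$ has a smooth kernel. Both of the latter forms define the $H^{3/2}$ topology. Hence the irreducible representations $W_-\circ g_*$ and $W_-$ are quasi-equivalent, and so unitarily equivalent. This gives $V(g)$ up to a phase.

The map $g\mapsto V(g)xV(g)^*$ is strongly continuous when $x$ is a linear combination of Weyl operators. By Kaplansky's theorem and separability, it is weakly Borel for every bounded $x$. Taking $x$ of rank one, we see that $V$ is a Borel homomorphism into the projective unitary group. Borel homomorphisms of Polish groups are continuous, and by Bargmann's theorem the phases can be chosen so that $V$ is a representation. Finally, $g_*$ commutes with $f\mapsto-f$, so $V(g)$ commutes with the parity up to a sign. The sign is a character of the perfect group $\tmob$ and hence trivial.
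\end{proof}

\begin{theorem}\label{twisted}
The net $\D^{\rm ev}$ has an irreducible M\"obius covariant representation in which the spectrum of the conformal Hamiltonian is a translate of $\ZZ$.
\end{theorem}

\begin{proof}
Shifting $\hat I$ by $2\pi$ changes the map of Lemma \ref{qe}(a) by the parity. Its restriction to $\D^{\rm ev}(I)$ is therefore independent of the lift. We obtain a representation of $\D^{\rm ev}$, covariant under $V$.

We claim that the algebra $\M$ generated by this representation consists of all even operators. Let $\D_-(I)$ be the image of $\D(I)$, and call $I$ short if its length is less than $\pi$. The $\D_-(I)$ with $I$ short generate all bounded operators, and by additivity their even parts generate $\M$. Choose an odd selfadjoint unitary $v$ in one of them, for example the sign of a nonzero field operator. Any two short intervals lie in a common interval. Hence $v\M v=\M$, and the odd part of $\D_-(I)$ lies in $\M v$ for every short $I$. Thus $\M+\M v$ is a weakly dense $*$-algebra. Taking even parts proves the claim.

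The restriction to the even subspace is therefore irreducible and M\"obius covariant. The rotation $R_t$ multiplies $f_m$ by $e^{imt}$, so it multiplies the coordinates of $\kappa_-f$ by $e^{-it/2},e^{3it/2},e^{5it/2},\dots$. Up to an additive constant, the generator of $V(R_t)$ is thus
\[
-\tfrac12N_{1/2}+\tfrac32N_{3/2}+\tfrac52N_{5/2}+\cdots,
\]
where $N_m$ is the number operator of the mode $m$. On the even subspace its spectrum is $\ZZ$.
\end{proof}

\end{document}
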